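\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{mainprop}[main]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{problem}{Main Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\N}{\mathbb N}
\newcommand{\G}{\mathrm G}
\newcommand{\X}{\mathsf X}
\newcommand{\Qpq}{\mathsf Q_{p,q}}
\newcommand{\Sub}{\mathsf S}
\newcommand{\F}{\mathsf F}
\newcommand{\bb}{\mathbf b}
\newcommand{\liea}{\mathfrak a}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\bg}{\partial_\infty\Gamma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sh}{Sh}
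\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Exact growth of quadratic forms]{Exact growth of quadratic forms under Anosov subgroups, and degenerate basepoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\rho:\Gamma\to\mathrm{PSL}_d(\K)$ be Zariski dense and Borel-Anosov. An indefinite form $o$ on $\K^d$ determines a totally geodesic submanifold $\Sub^o$ of the symmetric space, and we count the $\gamma\in\Gamma$ with $d(\Sub^o,\rho\gamma\cdot\Sub^o)\le t$. When $o$ is non degenerate along the limit set, Carvajales obtained exponential bounds for this number and, under an extra assumption, a directional asymptotic. We find the exact asymptotic and remove the extra assumption. We then allow $o$ to degenerate. For $\K=\R$ and $\Gamma$ torsion free, the counting function is finite for almost every $o$. The exact asymptotic holds for almost every $o$ if moreover $d=3$, or if $\rho$ is Hitchin. ``Almost every'' cannot be replaced by ``every''.
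\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix positive integers $p,q$ with $d=p+q\ge3$, and let $\K$ be $\R$ or $\C$. Write $\X$ for the Riemannian symmetric space of $\G=\mathrm{PSL}_d(\K)$. Write $\Qpq$ for the space of quadratic (Hermitian, if $\K=\C$) forms of signature $(p,q)$ on $\K^d$, up to positive scalars. The symmetric space of the isometry group of $o\in\Qpq$ sits in $\X$ as a totally geodesic submanifold $\Sub^o$.

Throughout the paper $\rho:\Gamma\to\G$ is a Borel-Anosov representation whose image is Zariski dense in the real group $\G$. Its limit set in the space $\F$ of full flags is $\Lambda_\rho=\xi_\rho(\bg)$. Put
\[
N_o(t):=\#\{\gamma\in\Gamma:\ d_\X(\Sub^o,\rho\gamma\cdot\Sub^o)\le t\}.
\]
The following question was posed by Carvajales \cite{Car}.

\begin{problem}
For which $o\in\Qpq$ is $N_o(t)$ finite for all $t$, and how does it grow?
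\end{problem}

A flag is $o$-\emph{generic} if $o$ is non degenerate on each of its subspaces. Such flags form an open set $\F^o$, the union of the open orbits of the stabilizer of $o$. Carvajales works on the open set
\[
\Omega_\rho:=\{o\in\Qpq:\ \Lambda_\rho\subset\F^o\}.
\]
There he proves that $N_o(t)$ lies between two constant multiples of $e^{\delta t}$, where $\delta$ is the critical exponent of $\rho$ \cite[Corollary A]{Car}. His main theorem \cite[Theorem B]{Car} is an exact asymptotic in which the distance is replaced by a linear functional of a vector valued distance $b^o$. It needs the extra assumption that $\Lambda_\rho$ lies in a \emph{single} open orbit.

\subsection{Main results}

Let $a(g)\in\R^d$ list the logarithms of the singular values of $g$ in decreasing order. Let $\tau\in\X$ be the standard inner product, and scale the metric so that $d_\X(\tau,g\cdot\tau)=\|a(g)\|$, the standard Euclidean norm. It is known that
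\[
\#\{\gamma\in\Gamma:\ \|a(\rho\gamma)\|\le t\}\sim\mathtt c\,e^{\delta t}
\]
for some $\mathtt c>0$. Let $u=(u_1>\dots>u_d)$ be the unit vector of maximal growth. Put $\psi:=\delta\langle u,\cdot\rangle$ and $\psi_j:=\delta(u_j-u_{j+1})$, and let $\nu$ be the Patterson-Sullivan probability measure of $\psi$.

Normalize $o$ to have determinant $\pm1$. For $\xi\in\F$ let $D^o_j(\xi)$ be the determinant of $o$ in a $\tau$-orthonormal basis of $\xi^j$. Define
\[
I(o):=\int_\F\prod_{j=1}^{d-1}|D_j^o(\xi)|^{-\psi_j/2}\,d\nu(\xi)\in(0,\infty].
\]

\begin{main}\label{thmA}
For every $o\in\Omega_\rho$ one has $I(o)<\infty$ and
\begin{equation}\label{eq:main}
N_o(t)\sim\mathtt c\,I(o)^2\,e^{\delta t}\qquad\text{as }t\to\infty.
\end{equation}
\end{main}

For $o\in\Omega_\rho$, the $(p,q)$-Cartan projection $b^o(\rho\gamma)$ of \cite{Car} is defined for all but finitely many $\gamma$. Its asymptotic cone $\cL^{p,q}_\rho$ is a finite union $\bigcup_{w\in W_\rho}w\cdot\cL_\rho$ of Weyl translates of Benoist's limit cone, one for each open orbit meeting $\Lambda_\rho$ \cite[Proposition 7.8]{Car}. Write $h_\varphi$ for the entropy of a functional $\varphi$.

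\begin{main}\label{thmB}
Let $o\in\Omega_\rho$ be arbitrary and let $\varphi$ be a linear functional positive on $\cL^{p,q}_\rho\setminus\{0\}$. Put $h:=\max_{w\in W_\rho}h_{\varphi\circ w}$. Then for some $\mathtt m>0$
\[
\#\{\gamma\in\Gamma:\ \varphi(b^o(\rho\gamma))\le t\}\sim\mathtt m\,e^{ht}.
\]
\end{main}

Theorem B of \cite{Car} is the case in which $W_\rho$ has one element.

Most of our work concerns basepoints outside $\Omega_\rho$. They are not rare. If $\bg$ is connected, they include the open set of forms that take both signs on the lines $\xi^1_\rho(x)$. ``Almost every'' refers to the Lebesgue class on $\Qpq$.

\begin{main}\label{thmC}
Let $\K=\R$ and let $\Gamma$ be torsion free. For almost every $o\in\Qpq$ the function $N_o(t)$ is finite for all $t$ and grows at most exponentially.
\end{main}

\begin{main}\label{thmD}
Assume one of the following:
\begin{enumerate}
\item[(i)] $\K=\R$, $d=3$ and $\Gamma$ is torsion free;
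\item[(ii)] $\psi_1+\dots+\psi_{d-1}<1$.
\end{enumerate}
Then for almost every $o\in\Qpq$ one has $I(o)<\infty$, and \eqref{eq:main} holds. This applies to every Zariski dense Hitchin representation, in every dimension $d\ge3$ and every signature.
\end{main}

The exceptional null set in these two theorems can be topologically large.

\begin{mainprop}\label{propE}
Let $\K=\R$, $d=3$, and let $\Gamma$ be a closed surface group. Then $N_o(1)=\infty$ for all $o$ in a dense $G_\delta$ subset of $\Qpq\setminus\Omega_\rho$.
\end{mainprop}

So for surface groups in $\mathrm{PSL}_3(\R)$ the Main Problem is settled up to null sets and up to meagre sets. The set where $N_o$ is finite has full measure, its interior is $\Omega_\rho$, and it is meagre outside $\Omega_\rho$. Moreover \eqref{eq:main} holds on $\Omega_\rho$ and almost everywhere.

One would like \eqref{eq:main} almost everywhere for every $\rho$. We reach this only in case (i). For $d\ge4$ we prove finiteness with no bound on the growth of $\rho$, but we do not know whether (ii) can be dropped from Theorem \ref{thmD}. Nor do we know whether Theorem \ref{thmC} holds over $\C$.

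\subsection{Method and outline of the proof}

For every $g\in\G$, the distance from $\Sub^o$ to $g\cdot\Sub^o$ is the norm of a vector $\bb^o(g)$ given by the eigenvalues of an explicit matrix. If the Cartan flags of $g$ are $o$-generic, then $\bb^o(g)-a(g)$ is asymptotically a function of these two flags. Theorems \ref{thmA} and \ref{thmB} follow quickly from this and from known equidistribution theorems.

Outside $\Omega_\rho$ the comparison fails, and a very long element may bring $\Sub^o$ back close to itself. We control these returns by integrating over $o$. The set of $o$ for which $\Sub^o$ passes near two given points has small measure, with exponent $d/(d-1)$ in a suitable Finsler metric. The entropy of $\rho$ in that metric is always \emph{strictly} below $d/(d-1)$. Hence almost every $o$ lies in a set whose $\Gamma$-translates have bounded overlap. We can then unfold the sum over a conjugacy class into an orbital integral, which gives Theorem \ref{thmC}. Combined with a sublevel set estimate for polynomials, this also shows that the anomalous elements are negligible in Theorem \ref{thmD}.

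\subsection{Final remarks}

\subsubsection{\textbf{Relation with the work of Carvajales}}
The matrix just mentioned and the function $V_o$ below come from \cite{Car}, as does the comparison of $\bb^o$ with $a$ up to a bounded error. The analogous problem for pseudo-Riemannian hyperbolic spaces is treated in \cite{CarHpq}. The action of $\Gamma$ on sets such as $\Omega_\rho$ is studied by Carvajales-Stecker \cite{CS}.

\subsubsection{\textbf{Relation with the work of Sambarino and Edwards-Lee-Oh}}
Our dynamical input is the equidistribution of Cartan flags \cite{Sam14,Sam15,ELO23,ELO26}. Edwards-Lee-Oh \cite{ELO23} count translates of $\Sub^o$ by their distance to a \emph{point}, under a uniform properness hypothesis. The number $I(o)$ is a skinning constant in their sense. In negative curvature, a product of two skinning constants governs the count of common perpendiculars, by Parkkonen-Paulin \cite{PP}.

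\subsubsection{\textbf{Other borrowed ideas}}
The unfolding is that of Selberg's trace formula, and the integral estimates on $\X$ rest on Harish-Chandra's. Lemma \ref{lem:poly} is a Remez type inequality, of the kind used by Kleinbock-Margulis \cite{KM}. The volume argument in Lemma \ref{lem:entropy} is known; compare Yao \cite[Section 5.1]{Yao}.

\subsection*{Plan of the paper}
Section \ref{sec:forms} is linear algebra. Section \ref{sec:generic} proves Theorems \ref{thmA} and \ref{thmB}. Section \ref{sec:average} proves Theorem \ref{thmC}, Section \ref{sec:ae} proves Theorem \ref{thmD}, and Section \ref{sec:exceptional} proves Proposition \ref{propE}.

\section{Forms and distances}\label{sec:forms}

\subsection{Notations}

We represent $o\in\Qpq$ by its symmetric or Hermitian matrix $Q$ with $|\det Q|=1$. Points of $\X$ are positive definite matrices of determinant one, and $\tau$ is the identity. The action on both spaces is $g\cdot Q=(g^{-1})^*Qg^{-1}$. The submanifold $\Sub^o$ is the fixed set of the isometric involution $s_o(x):=Qx^{-1}Q$ of $\X$, and $g\cdot\Sub^o=\Sub^{g\cdot o}$.

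Let $\liea=\{a\in\R^d:\sum a_i=0\}$, and let $\liea^+$ be the cone of vectors with decreasing coordinates. For $1\le j\le d-1$ put
\[
\chi_j(a)=a_1+\dots+a_j,\qquad\alpha_j(a)=a_j-a_{j+1},\qquad\iota(a)=(-a_d,\dots,-a_1).
\]
Then $\chi_j\circ\iota=\chi_{d-j}$ and $\psi=\sum\psi_j\chi_j$. Write $a\preceq a'$ if $\chi_j(a)\le\chi_j(a')$ for all $j$.

The Jordan projection $\lambda(g)\in\liea^+$ lists the logarithms of the moduli of the eigenvalues. One has $\lambda(g)\preceq a(g)$ and $a(gg')\preceq a(g)+a(g')$. Put $a(g\cdot\tau,g'\cdot\tau):=a(g^{-1}g')$.

If $g=ke^{a(g)}k'$ is a Cartan decomposition, $U(g)$ is the image under $k$ of the standard flag, and $S(g):=U(g^{-1})$. These flags are well defined when all $\alpha_j(a(g))$ are positive. Otherwise we make any choice.

The letters $c,C$ denote positive constants that may change from line to line, and $\lesssim$ denotes an inequality up to such a constant.

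\subsection{The distance between two translates}

For every $g\in\G$ define
\[
M_o(g):=Q^{-1}g^*Qg,\qquad\bb^o(g):=\tfrac12\lambda(M_o(g))\in\liea^+.
\]
The map $\bb^o(g)$ is continuous in $(o,g)$, and $\bb^{f\cdot o}(fgf^{-1})=\bb^o(g)$ for $f\in\G$.

\begin{lemma}\label{lem:dist}
For $x,y\in\Sub^o$ one has $\bb^o(g)\preceq a(x,g\cdot y)$, and $a(x,g\cdot y)$ can be made arbitrarily close to $\bb^o(g)$. In particular $d_\X(\Sub^o,g\cdot\Sub^o)=\|\bb^o(g)\|$.
\end{lemma}

\begin{proof}
Put $M=M_o(g)$ and $b=\bb^o(g)$. Write $x=f_1\cdot\tau$ and $y=f_2\cdot\tau$. The matrices $J_i=f_i^*Qf_i$ are unitary. With $f=f_1^{-1}gf_2$ we have $f_2^{-1}Mf_2=J_2^{-1}f^*J_1f$. Hence $2b\preceq2a(f)=2a(x,g\cdot y)$.

As $b\in\liea^+$, the relation $b\preceq a$ gives $\langle a-b,b\rangle\ge0$, that is,
\begin{equation}\label{eq:pyth}
\|a-b\|^2\le\|a\|^2-\|b\|^2.
\end{equation}

Let $o'=g^{-1}\cdot o$. The isometry $s_os_{o'}$ is the action of $M$, whose infimal displacement is $\|\lambda(M)\|=2\|b\|$. So given $\eps>0$ there is $z\in\X$ with $d_\X(s_oz,s_{o'}z)\le2\|b\|+2\eps$. The midpoint $y$ of $[z,s_oz]$ lies in $\Sub^o$, and the midpoint $y'$ of $[z,s_{o'}z]$ lies in $g^{-1}\cdot\Sub^o$. By non positive curvature, $d_\X(y',y)\le\|b\|+\eps$. Now apply \eqref{eq:pyth} to $a=a(x,g\cdot y)$ with $x=g\cdot y'$.
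\end{proof}

\subsection{Elements with gaps}

For $\xi\in\F^o$ define $V_o(\xi)\in\liea$ by $\chi_j(V_o(\xi))=\frac12\log|D^o_j(\xi)|$. Let $P_j(g,Q)$ be the coefficient of $z^j$ in $\det(Q+zg^*Qg)$. Then $P_j(g,Q)=\det Q\cdot\tr\wedge^jM_o(g)$, so
\begin{equation}\label{eq:trace}
|P_j(g,Q)|\le\tbinom dj\,e^{2\chi_j(\bb^o(g))}.
\end{equation}

\begin{lemma}\label{lem:gap}
Uniformly for $o$ in a compact set,
\begin{equation}\label{eq:expansion}
e^{-2\chi_j(a(g))}P_j(g,Q)=D_j^o(U(g))\,D^o_{d-j}(S(g))+O\big(e^{-\alpha_j(a(g))}\big).
\end{equation}
If $o$ is fixed, $U(g)$ and $S(g)$ stay in a compact subset of $\F^o$, and $\min_j\alpha_j(a(g))\to\infty$, then
\begin{equation}\label{eq:compare}
\bb^o(g)-a(g)-V_o(U(g))-\iota V_o(S(g))\to0.
\end{equation}
\end{lemma}

\begin{proof}
Write $a=a(g)$. We have $e^{-\chi_j(a)}\wedge^jg=yv^*+O(e^{-\alpha_j(a)})$, where $y$ and $v$ are unit decomposable vectors representing $U(g)^j$ and the $\tau$-orthogonal complement of $S(g)^{d-j}$. Therefore
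\[
e^{-2\chi_j(a)}\wedge^jM_o(g)=D_j^o(U(g))\,(\wedge^jQ^{-1})vv^*+O(e^{-\alpha_j(a)}).
\]
Jacobi's formula for complementary minors gives $v^*(\wedge^jQ^{-1})v=D^o_{d-j}(S(g))/\det Q$. Taking traces proves \eqref{eq:expansion}.

The main term has rank at most one, so its spectral radius is the modulus of its trace. The spectral radius is uniformly continuous on bounded sets, and that of $\wedge^jM_o(g)$ is $e^{2\chi_j(\bb^o(g))}$. This proves \eqref{eq:compare}.
\end{proof}

\section{Counting with generic flags}\label{sec:generic}

\subsection{Reminders on Anosov representations}

From now on we write $\gamma$ for $\rho\gamma$, and $|\gamma|$ for the word length. Fix a Riemannian distance $\dist$ on $\F$. We use the following known facts.

\smallskip\noindent\textbf{(A1)} By definition, $\alpha_j(a(\gamma))\ge c|\gamma|-C$ for all $j$ and $\gamma$. The group $\Gamma$ is word hyperbolic. The limit map $\xi_\rho:\bg\to\F$ is continuous and equivariant, and it sends distinct points to transverse flags. If $\gamma_n\to x\in\bg$ then $U(\gamma_n)\to\xi_\rho(x)$. See \cite{BPS}.

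\smallskip\noindent\textbf{(A2)} If $|\gamma_1|+|\gamma_2|\le|\gamma_1\gamma_2|+R$, then
\[
\|a(\gamma_1\gamma_2)-a(\gamma_1)-a(\gamma_2)\|\le C_R,\qquad\dist(U(\gamma_1\gamma_2),U(\gamma_1))\le C_Re^{-c|\gamma_1|}.
\]
See \cite[Lemma 2.5 and Appendix A]{BPS}.

\smallskip\noindent\textbf{(A3)} Let $\varphi\in\liea^*$ be positive on $\cL_\rho\setminus\{0\}$. The exponential growth rate $h_\varphi$ of $\#\{\gamma:\varphi(a(\gamma))\le t\}$ is positive and finite. The set $\{\varphi:h_\varphi\le1\}$ is strictly convex. There is a unique Patterson-Sullivan probability measure $\nu_\varphi$ on $\Lambda_\rho$ for the form $h_\varphi\varphi$, and it has full support. See \cite[Theorem A]{Sam24}. One has $\psi\circ\iota=\psi$, $h_\psi=1$ and $\nu=\nu_\psi$.

\smallskip\noindent\textbf{(A4)} Let $\Sh(\gamma)$ be the set of flags $\xi_\rho(x)$ such that a geodesic ray of $\Gamma$ from the identity to $x$ passes within $R$ of $\gamma$. For a fixed large $R$ one has $\nu(\Sh(\gamma))\gtrsim e^{-\psi(a(\gamma))}$. This is the shadow lemma; see \cite{LO,DKO}.

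\smallskip\noindent\textbf{(A5)} For $f\in C(\F\times\F)$ and $\varphi$ as in (A3), as $t\to\infty$,
\begin{align}
e^{-\delta t}\sum_{\|a(\gamma)\|\le t}f(U(\gamma),S(\gamma))&\to\mathtt c\int f\,d(\nu\otimes\nu),\label{eq:equinorm}\\
e^{-h_\varphi t}\sum_{\varphi(a(\gamma))\le t}f(U(\gamma),S(\gamma))&\to\mathtt c_\varphi\int f\,d(\nu_\varphi\otimes\nu_{\varphi\circ\iota}),\label{eq:equilin}
\end{align}
where $\mathtt c_\varphi>0$. In particular $\#\{\gamma:\varphi(a(\gamma))\le t\}\lesssim e^{h_\varphi t}$.

The limit \eqref{eq:equinorm} is \cite[Theorem A]{Sam15} for fundamental groups of closed negatively curved manifolds. For the general case see \cite[Theorems 1.4 and 1.6]{ELO26} and the paragraph after Theorem 1.4 there. The limit \eqref{eq:equilin} comes from Sambarino's adaptation \cite{Sam14} of Roblin's method; for general $\Gamma$ see \cite[Section 8 and Appendix A]{Car} and \cite{ELO26}.

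\subsection{Equidistribution on the generic set}

Put
\[
\Phi_o(\xi):=\prod_j|D_j^o(\xi)|^{-\psi_j/2}\in(0,\infty].
\]
Thus $\Phi_o=e^{-\psi\circ V_o}$ on $\F^o$, $\Phi_o=\infty$ elsewhere, and $I(o)=\int\Phi_o\,d\nu$.

\begin{prop}\label{prop:local}
Let $o\in\Qpq$ be arbitrary and $f\in C_c(\F^o\times\F^o)$. Then
\[
e^{-\delta t}\sum_{\|\bb^o(\gamma)\|\le t}f(U(\gamma),S(\gamma))\to\mathtt c\iint f(\xi,\eta)\,\Phi_o(\xi)\Phi_o(\eta)\,d\nu(\xi)\,d\nu(\eta).
\]
For $\varphi$ as in (A3), the sum $e^{-h_\varphi t}\sum_{\varphi(\bb^o(\gamma))\le t}f(U(\gamma),S(\gamma))$ converges to
\[
\mathtt c_\varphi\iint f(\xi,\eta)\,e^{-h_\varphi\varphi(V_o(\xi)+\iota V_o(\eta))}\,d\nu_\varphi(\xi)\,d\nu_{\varphi\circ\iota}(\eta).
\]
\end{prop}

\begin{proof}
We may assume $f\ge0$. Fix $\eps>0$. By a partition of unity, it suffices to prove the limits up to a factor $e^{O(\eps)}$ when $V_o(\xi)+\iota V_o(\eta)$ stays within $\eps$ of a vector $v$ on the support of $f$. By \eqref{eq:compare} and (A1), all but finitely many $\gamma$ contributing to the sums then satisfy
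\[
\|\bb^o(\gamma)-a(\gamma)-v\|\le2\eps.
\]
So the condition $\varphi(\bb^o(\gamma))\le t$ lies between the two conditions $\varphi(a(\gamma))\le t-\varphi(v)\pm C\eps$. The second limit follows from \eqref{eq:equilin}.

For the first limit, choose $\theta>0$ such that
\[
\big|\,\|a+v\|-\|a\|-\langle u,v\rangle\,\big|\le\eps
\]
whenever $a$ is large and makes an angle at most $\theta$ with $u$. If $a(\gamma)$ makes a larger angle with $u$ and $\|a(\gamma)\|\le t+C$, then $\psi(a(\gamma))\le\delta(t+C)\cos\theta$. By (A5) there are $o(e^{\delta t})$ such $\gamma$. For the other elements, $\|\bb^o(\gamma)\|\le t$ lies between the two conditions $\|a(\gamma)\|\le t-\langle u,v\rangle\pm3\eps$. Apply \eqref{eq:equinorm}, and use $\delta\langle u,v\rangle=\psi(v)$ and $\psi\circ\iota=\psi$.
\end{proof}

\subsection{Proof of Theorems \ref{thmA} and \ref{thmB}}

Let $o\in\Omega_\rho$. By (A1), all but finitely many of the pairs $(U(\gamma),S(\gamma))$ lie in any given neighbourhood of the compact set $\Lambda_\rho\times\Lambda_\rho\subset\F^o\times\F^o$. Take $f=1$ on such a neighbourhood. Lemma \ref{lem:dist} and Proposition \ref{prop:local} give Theorem \ref{thmA}.

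For Theorem \ref{thmB} we take $\tau\in\Sub^o$, as in \cite{Car}. By \cite[Proposition 5.8]{Car}, each open orbit $\cO\subset\F^o$ meeting $\Lambda_\rho$ determines $w_\cO\in W_\rho$ such that
\[
b^o(\gamma)=w_\cO\cdot\bb^o(\gamma)
\]
for all but finitely many $\gamma$ with $S(\gamma)\in\cO$. These $w_\cO$ are the elements of $W_\rho$.

The functional $\varphi\circ w_\cO$ is positive on $\cL_\rho\setminus\{0\}$. Apply Proposition \ref{prop:local} to it, with $f\ge0$ supported in $\F^o\times\cO$ and equal to $1$ near the compact set $\Lambda_\rho\times(\Lambda_\rho\cap\cO)$. We find that the number of $\gamma$ with $S(\gamma)\in\cO$ and $\varphi(b^o(\gamma))\le t$ is asymptotic to $\mathtt m_\cO\exp(h_{\varphi\circ w_\cO}t)$. Here $\mathtt m_\cO>0$, because Patterson-Sullivan measures have full support in $\Lambda_\rho$. The theorem follows, with $\mathtt m$ the sum of the $\mathtt m_\cO$ over the orbits for which $h_{\varphi\circ w_\cO}=h$.\qed

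\section{Averages over the basepoint}\label{sec:average}

For $E\subset\Qpq$ let $m(E)$ be the Lebesgue measure of $\{sQ:Q\in E,\ 1\le s\le2\}$. This is a $\G$-invariant measure. Fix $R_0\ge1$ and put
\[
\cN(x):=\{o:\ d_\X(x,\Sub^o)\le R_0\},\qquad\cK:=\cN(\tau).
\]
Then $g\cdot\cN(x)=\cN(g\cdot x)$. On $\cK$ one has $\|Q\|\le e^{2R_0}$, so $\cK$ is compact. These sets exhaust $\Qpq$ as $R_0\to\infty$, so it suffices to prove almost everywhere statements on $\cK$. Constants may depend on $R_0$.

\subsection{A polynomial estimate}

\begin{lemma}\label{lem:poly}
Let $\phi=\sum\phi_j\chi_j$ with $\phi_j\ge0$ and $\sum\phi_j<1$. Uniformly in $g\in\G$ and $\xi\in\F$,
\[
\int_\cK e^{-\phi(\bb^o(g))}\,dm(o)\lesssim e^{-\phi(a(g))},\qquad\int_\cK\prod_j|D_j^o(\xi)|^{-\phi_j/2}\,dm(o)\lesssim1.
\]
\end{lemma}

\begin{proof}
Let $0<s<1$. Let $P$ be a polynomial of degree at most two in each of finitely many real variables, and let $\|P\|$ be the largest modulus of a coefficient. On a fixed cube,
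\begin{equation}\label{eq:remez}
\int|P|^{-s/2}\lesssim\|P\|^{-s/2}.
\end{equation}
In one variable this follows by factoring $P$. In general write $P=P^{(0)}+P^{(1)}x+P^{(2)}x^2$ in the last variable $x$. The integral in $x$ is $\lesssim\min_k|P^{(k)}|^{-s/2}$. Now use induction on the $P^{(k)}$ that contains the largest coefficient.

Take coordinates on the real vector space of symmetric or Hermitian matrices with respect to a basis of rank one matrices. Changing one coordinate changes $Q+zg^*Qg$ by a matrix of rank at most two. So $P_j(g,\cdot)$ has degree at most two in each coordinate. Its value at the identity is $\tr\wedge^j(g^*g)\ge e^{2\chi_j(a(g))}$, hence $\|P_j(g,\cdot)\|\gtrsim e^{2\chi_j(a(g))}$. By \eqref{eq:trace}, \eqref{eq:remez} and homogeneity,
\[
\int_\cK e^{-s\chi_j(\bb^o(g))}\,dm(o)\lesssim e^{-s\chi_j(a(g))}.
\]
Take $s=\sum\phi_j$ and apply H\"older's inequality with exponents $s/\phi_j$.

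The second bound is proved in the same way. Indeed $Q\mapsto D_j^o(\xi)$ has degree at most one in each coordinate and equals $1$ at the identity.
\end{proof}

\subsection{The exponent $d/(d-1)$}

\emph{For the rest of this section $\K=\R$ and $\Gamma$ is torsion free.} Put
\[
\omega:=\chi_1+\dots+\chi_{d-1},\qquad s_*:=\frac d{d-1},\qquad h:=h_\omega.
\]
The form $\omega$ is half the sum of the positive roots, and $\omega\circ\iota=\omega$. Write
\[
\ell(g):=\omega(a(g)),\qquad\ell_\infty(g):=\omega(\lambda(g)),\qquad\beta_o(g):=\omega(\bb^o(g)).
\]
The function $\ell(x,y):=\omega(a(x,y))$ is a $\G$-invariant distance on $\X$, bi-Lipschitz to $d_\X$, and $\ell(y,g\cdot y)\ge\ell_\infty(g)$.

Let $d_0=\lfloor d/2\rfloor$. For $a\in\liea^+$ the sequence $j\mapsto\chi_j(a)+\chi_{d-j}(a)$ is concave and symmetric. Hence on $\liea^+$
\begin{equation}\label{eq:concave}
\tfrac{d-1}2(\chi_1+\chi_{d-1})\le\omega\le\tfrac{d-1}2(\chi_{d_0}+\chi_{d-d_0}).
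\end{equation}

\begin{lemma}\label{lem:twopoint}
For all $x,y\in\X$ one has $m(\cN(x)\cap\cN(y))\lesssim e^{-s_*\ell(x,y)}$.
\end{lemma}

\begin{proof}
We may assume $x=\tau$ and $y=e^a\cdot\tau$ with $a\in\liea^+$. On $\cN(x)\cap\cN(y)$ both $Q$ and $e^aQe^a$ are bounded. Use the bound $|Q_{ij}|\lesssim e^{-a_i-a_j}$ when $i+j\le d$, and $|Q_{ij}|\lesssim1$ otherwise. Since
\[
\sum_{i\le j,\ i+j\le d}(a_i+a_j)=\sum_i(d-i)a_i+\chi_{d_0}(a)=\omega(a)+\chi_{d_0}(a),
\]
the measure is $\lesssim e^{-\omega(a)-\chi_{d_0}(a)}$. Exchanging $x$ and $y$ gives the same bound with $\chi_{d-d_0}$. Take the geometric mean and use \eqref{eq:concave}.
\end{proof}

\begin{lemma}\label{lem:entropy}
One has $h<s_*$.
\end{lemma}

\begin{proof}
We first show $h_{\chi_1}\le d$. Let $B_\gamma\subset\mathbb P(\R^d)$ be the set of lines making an angle at least $\pi/4$ with $S(\gamma)^{d-1}$. The Jacobian of $\gamma$ at the line of a unit vector $v$ is $\|\gamma v\|^{-d}$. So $\gamma B_\gamma$ has volume $\gtrsim e^{-d\chi_1(a(\gamma))}$. It suffices to show that the sets $\gamma B_\gamma$ with $k\le\chi_1(a(\gamma))<k+1$ have overlap bounded independently of $k$.

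If not, there is a sequence of pairs $\gamma,\gamma'$ for which $\gamma B_\gamma$ meets $\gamma'B_{\gamma'}$, the difference $\chi_1(a(\gamma))-\chi_1(a(\gamma'))$ is bounded, and $|\gamma^{-1}\gamma'|\to\infty$. Write $\gamma=\gamma_0\gamma_1$ and $\gamma'=\gamma_0\gamma_1'$, where $\gamma_0$ is a centre of a geodesic triangle with vertices $1,\gamma,\gamma'$.

By (A2), $\chi_1(a(\gamma_1))-\chi_1(a(\gamma_1'))$ is bounded, so both $\gamma_1$ and $\gamma_1'$ diverge. Their Gromov product is bounded, so along a subsequence they converge to distinct points $x,x'\in\bg$. By (A2) again, $\dist(S(\gamma),S(\gamma_1))\to0$. Hence $\gamma_1B_\gamma$ shrinks to $\xi^1_\rho(x)$. Likewise $\gamma_1'B_{\gamma'}$ shrinks to $\xi^1_\rho(x')\ne\xi^1_\rho(x)$. But these two sets intersect, a contradiction.

Thus $d\chi_1$ has entropy at most one. So does $d\chi_{d-1}$, by inversion. These two functionals are distinct because $d\ge3$. By strict convexity (A3), their midpoint has entropy less than one. By \eqref{eq:concave}, $s_*\omega$ dominates this midpoint on $\liea^+$. So $h/s_*<1$.
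\end{proof}

By Lemmas \ref{lem:twopoint} and \ref{lem:entropy}, $\sum_\gamma m(\cK\cap\gamma^{-1}\cK)<\infty$. Therefore the sets
\[
\cW_k:=\big\{o\in\cK:\ \#\{\gamma\in\Gamma:\gamma\cdot o\in\cK\}\le k\big\},\qquad k\in\N,
\]
cover $\cK$ up to a null set. Each point of $\Qpq$ lies in $\gamma^{-1}\cW_k$ for at most $k$ elements $\gamma$. We fix $k$, write $\cW=\cW_k$, and let constants depend on $k$.

\subsection{Two integrals on the symmetric space}

Let $\mathrm K=\mathrm{SO}(d)$, and let $\mathrm N$ be the upper unipotent group. Let $\Xi$ be Harish-Chandra's spherical function, and write $\Xi(g\cdot\tau,g'\cdot\tau)=\Xi(g^{-1}g')$. We use the following classical facts \cite[Chapters 3 and 4]{GV}:
\begin{gather}
e^{-\ell(g)}\le\Xi(g)\lesssim(1+\ell(g))^Ce^{-\ell(g)},\qquad\int_{\mathrm K}\Xi(gkg')\,dk=\Xi(g)\Xi(g'),\label{eq:HC1}\\
\int_{\{\ell\le r\}}\Xi\,dg\lesssim(1+r)^Ce^r,\qquad\int_\G F\,\Xi\,dg=\int_\liea e^{\omega(a)}\int_{\mathrm N}F(e^an)\,dn\,da.\label{eq:HC2}
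\end{gather}
The last formula holds for $\mathrm K$-bi-invariant $F\ge0$.

\begin{lemma}\label{lem:integrals}
\begin{enumerate}
\item If $1\le s<s'$, then for all $y,z\in\X$
\[
\int_\X e^{-s'\ell(x,y)}e^{-s\ell(x,z)}\,dx\lesssim(1+\ell(y,z))^Ce^{-s\ell(y,z)}.
\]
\item For $\gamma\in\Gamma\setminus\{1\}$ and $R,r\ge0$, the volume of
\[
\{y\in\X:\ \ell(\tau,y)\le R,\ \ \ell(y,\gamma\cdot y)\le\ell_\infty(\gamma)+r\}
\]
is $\lesssim(1+R+r+\ell_\infty(\gamma))^Ce^r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:HC1} and the triangle inequality,
\[
e^{-s\ell(x,z)}\le\Xi(x,z)\,e^{(s-1)\ell(x,y)}e^{-(s-1)\ell(y,z)}.
\]
Averaging over the stabilizer of $y$ replaces $\Xi(x,z)$ by $\Xi(x,y)\Xi(y,z)$. So the integral is at most
\[
e^{-(s-1)\ell(y,z)}\,\Xi(y,z)\int_\X e^{-(1+s'-s)\ell(x,y)}\,\Xi(x,y)\,dx.
\]
The last integral is a finite constant, by \eqref{eq:HC2}.

(2) Stable word lengths of non trivial elements of $\Gamma$ are bounded below. So (A1) gives $\alpha_j(\lambda)\ge c$ for $\lambda=\lambda(\gamma)$ and all $j$. Conjugate $\gamma$ to a diagonal matrix $g$ with entries $\pm e^{\lambda_i}$. This moves the centre of the ball, which will not matter.

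In the coordinates $y=e^an\cdot\tau$ the volume is $da\,dn$. The map $y\mapsto a$ is $1$-Lipschitz, so $a$ ranges over a set of volume $\lesssim(1+R)^{d-1}$. Moreover $\ell(y,g\cdot y)=\ell(n^{-1}gn)$. The map $n\mapsto n'=g^{-1}n^{-1}gn$ is a diffeomorphism of $\mathrm N$ with constant Jacobian $\prod_{i<j}|1\pm e^{\lambda_j-\lambda_i}|\ge c$. It remains to bound the measure $v$ of
\[
\{n'\in\mathrm N:\ \ell(e^\lambda n')\le\omega(\lambda)+r\}.
\]
On this set $\ell(e^an')\le\omega(\lambda)+r+C$ whenever $\|a-\lambda\|\le1$. Apply \eqref{eq:HC2} to the indicator function of $\{\ell\le\omega(\lambda)+r+C\}$. We get
\[
e^{\omega(\lambda)}v\lesssim(1+\omega(\lambda)+r)^Ce^{\omega(\lambda)+r}.\qedhere
\]
\end{proof}

\subsection{Sums over conjugacy classes}

For integers $T,L\ge0$ let $\Gamma(T,L)$ be the set of $\gamma\ne1$ with
\[
T\le\ell_\infty(\gamma)<T+1,\qquad L\le\ell(\gamma)-\ell_\infty(\gamma)<L+1.
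\]
These sets partition $\Gamma\setminus\{1\}$.

In a hyperbolic group, every element of infinite order can be written $\gamma=\gamma_0\gamma'\gamma_0^{-1}$, with $\gamma'$ shortest in its conjugacy class and $|\gamma|\ge2|\gamma_0|+|\gamma'|-C$. Moreover $|\gamma'^{\,n+1}|\ge|\gamma'^{\,n}|+|\gamma'|-C$ for all $n\ge1$. By (A2),
\[
\ell(\gamma')=\ell_\infty(\gamma)+O(1),\qquad\ell(\gamma)=2\ell(\gamma_0)+\ell(\gamma')+O(1).
\]
Thus for $\gamma\in\Gamma(T,L)$
\begin{equation}\label{eq:conj}
\gamma=\gamma_0\gamma'\gamma_0^{-1},\qquad\ell(\gamma')\le T+C,\qquad\ell(\gamma_0)\le L/2+C.
\end{equation}
By (A5) there are $\lesssim e^{hT}$ choices of $\gamma'$ and $\lesssim e^{hL/2}$ choices of $\gamma_0$.

The next proposition is our main estimate.

\begin{prop}\label{prop:unfold}
For each $s\in(1,s_*)$ there is $c_s>0$ such that for all $T,L$
\[
\sum_{\gamma\in\Gamma(T,L)}\int_\cW e^{-s\beta_o(\gamma)}\,dm(o)\lesssim(1+T)^C\,e^{(h-s)T-c_sL}.
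\]
\end{prop}

\begin{proof}
Fix $\gamma'$ as in \eqref{eq:conj}. Let $\mathcal A$ be the set of $\gamma_0$ with $\ell(\gamma_0)\le L/2+C$ and $\gamma_0\gamma'\gamma_0^{-1}\in\Gamma(T,L)$. By invariance of $m$ and equivariance of $\bb^o$, it suffices to prove
\[
\Sigma:=\sum_{\gamma_0\in\mathcal A}\int_{\gamma_0^{-1}\cW}e^{-s\beta_o(\gamma')}\,dm(o)\lesssim(1+T)^Ce^{-sT-c_sL}.
\]

By Lemma \ref{lem:dist}, for each $o$ there are $x_0,y_0\in\Sub^o$ with $\ell(x_0,\gamma'\cdot y_0)\le\beta_o(\gamma')+1$. Integrating over the unit balls around $x_0$ and $y_0$ gives
\[
e^{-s\beta_o(\gamma')}\lesssim\iint_{\X\times\X}\mathbf 1_{\cN(x)\cap\cN(y)}(o)\,e^{-s\ell(x,\gamma'\cdot y)}\,dx\,dy.
\]
Hence
\begin{equation}\label{eq:Sigma}
\Sigma\lesssim\iint\Pi(x,y)\,e^{-s\ell(x,\gamma'\cdot y)}\,dx\,dy,
\end{equation}
where
\[
\Pi(x,y):=\sum_{\gamma_0\in\mathcal A}m\big(\gamma_0^{-1}\cW\cap\cN(x)\cap\cN(y)\big).
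\]

We bound $\Pi$ in two ways. The sets $\gamma_0^{-1}\cW$ have bounded overlap, so Lemma \ref{lem:twopoint} gives
\begin{equation}\label{eq:Pi1}
\Pi(x,y)\lesssim e^{-s_*\ell(x,y)}.
\end{equation}

For the second bound put $r(y):=\ell(y,\gamma'\cdot y)-T\ge0$. Let $\gamma_0\in\mathcal A$ and $z=\gamma_0^{-1}\cdot\tau$. Then
\[
T+L\le\ell(\gamma_0\gamma'\gamma_0^{-1})=\ell(z,\gamma'\cdot z)\le2\ell(z,y)+T+r(y).
\]
So $\ell(z,y)\ge(L-r(y))/2$. Also $\ell(z,y)\ge\ell(\tau,y)-L/2-C$. By Lemma \ref{lem:entropy} we can fix $\theta\in(0,\frac12)$ with $(1-2\theta)s_*>h$. Averaging the two inequalities with weights $1-\theta$ and $\theta$,
\[
\ell(z,y)\ge(1-2\theta)L/2-r(y)/2+\theta\,\ell(\tau,y)-C.
\]
Now $\gamma_0^{-1}\cW\subset\cN(z)$, $\#\mathcal A\lesssim e^{hL/2}$ and $s_*\le2$. Lemma \ref{lem:twopoint}, applied to $z$ and $y$, gives $c_1>0$ such that
\begin{equation}\label{eq:Pi2}
\Pi(x,y)\lesssim e^{-c_1L-c_1\ell(\tau,y)+r(y)}.
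\end{equation}

Choose $\eta\in(0,s-1)$ with $s':=(1-\eta)s_*>s$. Multiply \eqref{eq:Pi1} to the power $1-\eta$ by \eqref{eq:Pi2} to the power $\eta$, and insert the result in \eqref{eq:Sigma}. Integrating in $x$ with Lemma \ref{lem:integrals}(1),
\[
\Sigma\lesssim e^{-sT-\eta c_1L}\int_\X(1+T+r(y))^C\,e^{-(s-\eta)r(y)-\eta c_1\ell(\tau,y)}\,dy.
\]
Split $\X$ according to the integer parts $R$ of $\ell(\tau,y)$ and $r$ of $r(y)$. By Lemma \ref{lem:integrals}(2) the last integral is
\[
\lesssim\sum_{R,r\ge0}(1+T+R+r)^C\,e^{-(s-1-\eta)r-\eta c_1R}\lesssim(1+T)^C.
\]
This proves the proposition with $c_s=\eta c_1$.
\end{proof}

\subsection{Proof of Theorem \ref{thmC}}

By Lemma \ref{lem:entropy} we can choose $s$ with $\max(1,h)<s<s_*$. Summing Proposition \ref{prop:unfold} over $T$ and $L$ shows that
\[
\sum_{\gamma\in\Gamma}e^{-s\beta_o(\gamma)}<\infty
\]
for almost every $o\in\cW$. Since $k$ and $R_0$ are arbitrary, this holds for almost every $o\in\Qpq$. By Lemma \ref{lem:dist}, $\beta_o(\gamma)\le\|\omega\|\,d_\X(\Sub^o,\gamma\cdot\Sub^o)$. Hence $N_o(t)=O(e^{s\|\omega\|t})$ for these $o$.\qed

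\section{Counting for almost every basepoint}\label{sec:ae}

In this section we assume (i) or (ii) of Theorem \ref{thmD}. Put $\kappa_o(\xi):=\min_j|D_j^o(\xi)|$.

\subsection{Anomalous elements are rare}

\begin{lemma}\label{lem:ae}
Fix $\eps>0$. For almost every $o$ one has $I(o)<\infty$, and the following two sets have cardinality $o(e^t)$ as $t\to\infty$ in $\N$:
\begin{align*}
Z_t(o)&:=\{\gamma:\ \psi(\bb^o(\gamma))\le t,\ \ \psi(a(\gamma))\ge(1+\eps)t\},\\
Z'_t(o)&:=\{\gamma:\ \psi(a(\gamma))\le(1+\eps)t,\ \ \min(\kappa_o(U(\gamma)),\kappa_o(S(\gamma)))\le e^{-3\eps t}\}.
\end{align*}
\end{lemma}

\begin{proof}
In case (i) the $\iota$-invariant functional $\psi$ is a multiple of $\omega$. Since $h_\psi=1$ we have $\psi=h\omega$, and $h<3/2$ by Lemma \ref{lem:entropy}.

\emph{Finiteness of $I(o)$.} By Fubini, it suffices to bound $\int_\cK\Phi_o(\xi)\,dm(o)$ uniformly in $\xi$. In case (ii) this is Lemma \ref{lem:poly}. In case (i) we may take $\xi$ to be the standard flag, by $\mathrm K$-invariance of $\cK$. Then
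\[
\Phi_o(\xi)=|Q_{11}|^{-s}\,|Q_{11}Q_{22}-Q_{12}^2|^{-s},\qquad s=h/2<3/4.
\]
The integral over a bounded interval of values of $Q_{22}$ is
\[
\lesssim|Q_{11}|^{-s}\max(|Q_{11}|,Q_{12}^2)^{-s}\le|Q_{11}|^{-4s/3}|Q_{12}|^{-4s/3},
\]
which is locally integrable.

For each of the two sets, it suffices to show that the integral of its cardinality over $\cK$, or over each $\cW=\cW_k$, is $\lesssim e^{(1-c)t}$. Indeed the cardinalities divided by $e^t$ are then summable over $t\in\N$ for almost every $o$.

\emph{The set $Z_t'$.} Lemma \ref{lem:poly} with $\phi=\frac45\chi_j$ gives $m\{o\in\cK:\kappa_o(\xi)\le r\}\lesssim r^{2/5}$, uniformly in $\xi$. By (A5),
\[
\int_\cK\#Z'_t\,dm\lesssim e^{(1+\eps)t-6\eps t/5}.
\]

\emph{The set $Z_t$ in case (ii).} Choose $s>1$ with $s\sum\psi_j<1$. By Lemma \ref{lem:poly} and (A5),
\[
\int_\cK\#Z_t\,dm\lesssim e^{st}\sum_{\psi(a(\gamma))\ge(1+\eps)t}e^{-s\psi(a(\gamma))}\lesssim e^{t-(s-1)\eps t}.
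\]

\emph{The set $Z_t$ in case (i).} For real $t\ge0$ put
\[
E(t,T,L):=\int_\cW\#\{\gamma\in\Gamma(T,L):\ \beta_o(\gamma)\le t\}\,dm(o).
\]
Call $(A,B)\in\R^2$ \emph{admissible} if
\[
E(t,T,L)\lesssim(1+T)^C\,e^{ht+A(T-t)+BL}
\]
for all $t,T,L$. Admissible pairs form a convex set, and we know two families of them.
\begin{itemize}
\item By Proposition \ref{prop:unfold}, $(h-s,-c_s)$ is admissible for $1<s<3/2$.
\item For $0<s<1/2$ and $\gamma\in\Gamma(T,L)$, Lemma \ref{lem:poly} with $\phi=s\omega$ gives
\[
m\{o\in\cK:\beta_o(\gamma)\le t\}\lesssim e^{s(t-T-L)}.
\]
Since $\#\Gamma(T,L)\lesssim e^{hT+hL/2}$, the pair $(h-s,h/2-s)$ is admissible.
\end{itemize}
The first family contains a pair with $A<0$ and $B<0$, because $h<3/2$. The closure of the admissible set also contains a pair with $A>0$ and $B\le0$. If $h>1$, take the first family with $1<s<h$. If $h\le1$, let $s$ increase to $h/2$ in the second family.

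The segment joining these two pairs crosses the line $A=0$ at a point with $B<0$. So there is an admissible pair with $B<A<0$. For it,
\[
E(t,T,L)\lesssim(1+T)^Ce^{ht+A(T+L-t)}.
\]
An element of $\Gamma(T,L)$ with $\ell(\gamma)\ge(1+\eps)t$ has $T+L\ge(1+\eps)t-2$. Summing over such $T$ and $L$,
\[
\int_\cW\#Z_{ht}\,dm\lesssim(1+t)^Ce^{ht+A\eps t},
\]
as required.
\end{proof}

\subsection{Counting in small sets of flags}

\begin{lemma}\label{lem:shadow}
There is $c_0>0$ such that for all $t,t'\ge2$ and all $A,B\subset\F$,
\[
\#\{\gamma:\ t/2\le\psi(a(\gamma))\le t',\ U(\gamma)\in A,\ S(\gamma)\in B\}\lesssim e^{t'}\nu(A^+)\nu(B^+).
\]
Here $A^+$ and $B^+$ are the open neighbourhoods of $A$ and $B$ of radius $Ce^{-c_0t}$.
\end{lemma}

\begin{proof}
Let $\gamma$ be in this set, with $n\le\psi(a(\gamma))<n+1$ and $n\in\N$. Cut a geodesic word for $\gamma$ as $\gamma=\gamma_1\gamma_2$, with $\psi(a(\gamma_1))=n/2+O(1)$. By (A2) and $\psi\circ\iota=\psi$, also $\psi(a(\gamma_2^{-1}))=n/2+O(1)$.

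By (A1) and (A2), $U(\gamma)$ and all points of $\Sh(\gamma_1)$ are within $Ce^{-cn}$ of $U(\gamma_1)$. So $\Sh(\gamma_1)\subset A^+$ for a suitable $c_0$. If the shadows of two such elements $\gamma_1,\gamma_1'$ meet, then both elements lie at bounded distance from one geodesic ray. By (A2), $\psi(a(\gamma_1^{-1}\gamma_1'))$ is then bounded. So these shadows have bounded overlap, and (A4) leaves $\lesssim e^{n/2}\nu(A^+)$ choices for $\gamma_1$.

Since $S(\gamma)=U(\gamma_2^{-1}\gamma_1^{-1})$, there are likewise $\lesssim e^{n/2}\nu(B^+)$ choices for $\gamma_2^{-1}$. Sum over $n\le t'$.
\end{proof}

\subsection{Proof of Theorem \ref{thmD}}

Decrease $c_0$ so that $\psi(a(\gamma))\ge t/2$ implies $\alpha_j(a(\gamma))\ge c_0t-C$ for all $j$. This is possible by (A1). Fix $\eps<c_0/6$, and fix $o$ satisfying the conclusions of Lemma \ref{lem:ae}. Constants may now depend on $o$. For $r>0$ let
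\[
Y_r(t):=\{\gamma:\ \psi(\bb^o(\gamma))\le t,\ \ \min(\kappa_o(U(\gamma)),\kappa_o(S(\gamma)))<r\}.
\]
We claim that, with a constant independent of $r$,
\begin{equation}\label{eq:tail}
\limsup_{t\to\infty}e^{-t}\,\#Y_r(t)\lesssim I(o)\int_{\{\kappa_o<2r\}}\Phi_o\,d\nu.
\end{equation}
As $Y_r(t)$ increases with $t$, we may take $t\in\N$.

Discard from $Y_r(t)$ the elements of $Z_t(o)\cup Z'_t(o)$ and those with $\psi(a(\gamma))<t/2$. This removes $o(e^t)$ elements. Each remaining $\gamma$ satisfies $\psi(a(\gamma))\ge t/2$, and $\kappa_o>e^{-3\eps t}$ at both $U(\gamma)$ and $S(\gamma)$.

For such $\gamma$, the main term of \eqref{eq:expansion} has modulus at least $e^{-6\eps t}$, while the error is $O(e^{-c_0t})$. So for large $t$, \eqref{eq:trace} gives
\[
\chi_j(\bb^o(\gamma))\ge\chi_j\big(a(\gamma)+V_o(U(\gamma))+\iota V_o(S(\gamma))\big)-C
\]
for all $j$. Since the $\psi_j$ are positive and $\psi\circ\iota=\psi$, we obtain
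\begin{equation}\label{eq:window}
\psi(a(\gamma))\le t+\log\Phi_o(U(\gamma))+\log\Phi_o(S(\gamma))+C.
\end{equation}

For $i\in\mathbb Z$ put
\[
B_i:=\{\xi:\ \kappa_o(\xi)>e^{-3\eps t},\ e^i\le\Phi_o(\xi)<e^{i+1}\},\qquad A_i:=B_i\cap\{\kappa_o<r\}.
\]
By \eqref{eq:window} and Lemma \ref{lem:shadow}, the number of remaining elements is
\[
\lesssim e^t\Big(\sum_ie^i\nu(A_i^+)\Big)\Big(\sum_ie^i\nu(B_i^+)\Big).
\]
The functions $D^o_j$ are Lipschitz on $\F$, and $3\eps<c_0$. So for large $t$, moving a point of $B_i$ by at most $Ce^{-c_0t}$ changes each $|D^o_j|$ by a factor at most $2$. Hence $\Phi_o$ is comparable to $e^i$ on $B_i^+$, the sets $B_i^+$ have bounded overlap, and $A_i^+\subset\{\kappa_o<2r\}$. This proves \eqref{eq:tail}.

Choose $f_r\in C_c(\F^o\times\F^o)$ with $0\le f_r\le1$ and $f_r=1$ on $\{\kappa_o\ge r\}\times\{\kappa_o\ge r\}$. By Lemma \ref{lem:dist} and the inequality $\psi\le\delta\|\cdot\|$,
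\[
0\le N_o(t)-\sum_{\|\bb^o(\gamma)\|\le t}f_r(U(\gamma),S(\gamma))\le\#Y_r(\delta t).
\]
Divide by $e^{\delta t}$ and let $t\to\infty$, using Proposition \ref{prop:local} and \eqref{eq:tail}. Then let $r\to0$. Since $\Phi_o\in L^1(\nu)$, the measure $\nu$ is carried by $\F^o$, and the right hand side of \eqref{eq:tail} tends to zero. We conclude that $e^{-\delta t}N_o(t)\to\mathtt c\,I(o)^2$.

Finally let $\rho$ be Hitchin. It is Borel-Anosov by Labourie \cite{Lab}. For $d=3$ we are in case (i). For $d\ge4$ we use the inequality of Potrie-Sambarino \cite[Theorem A]{PS}, which in our normalization reads $\delta^2\le12/(d(d^2-1))$. It gives
\[
\textstyle\sum_j\psi_j=\delta(u_1-u_d)\le\sqrt2\,\delta\le\sqrt{2/5}<1,
\]
so (ii) holds.\qed

\section{Exceptional basepoints}\label{sec:exceptional}

We prove Proposition \ref{propE}. Here $d=3$, $\K=\R$ and $\bg$ is a circle. Write $D_j(x)$ for $D_j^o(\xi_\rho(x))$, viewed as a polynomial in $Q$. The substitution $\gamma\mapsto(\gamma^*)^{-1}$, $Q\mapsto Q^{-1}$ preserves the counting problem, and it exchanges $D_1$ and $D_2$ up to the sign $\det Q$. So we argue with $D_1$ only.

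Let $\mathcal U$ be the open set of $o$ for which $D_1$ or $D_2$ takes both signs on $\bg$. It is disjoint from $\Omega_\rho$. For $x\ne y$, the linear forms $D_1(x)$ and $D_1(y)$ of $Q$ are independent. So if $D_1(x)=0$, a small perturbation of $Q$ gives them opposite signs. Hence $\mathcal U$ is dense in $\Qpq\setminus\Omega_\rho$.

The sets
\[
\mathcal I_n:=\{o:\ \|\bb^o(\gamma)\|<1\text{ for some }\gamma\text{ with }|\gamma|\ge n\}
\]
are open. On their intersection $N_o(1)=\infty$, so this intersection is disjoint from $\Omega_\rho$. By Baire's theorem it suffices to show that each $\mathcal I_n\cap\mathcal U$ is dense in $\mathcal U$.

Let $Q_0\in\mathcal U$, with $D_1$ taking both signs. Then $D_1$ vanishes at two distinct points $x,y$ of the circle. Let $v,v'$ be an orthonormal basis of $\xi^2_\rho(x)$ with $v\in\xi^1_\rho(x)$. When $D_1(x)=0$ one has $D_2(x)=-Q(v,v')^2$. By transversality, $v$, $v'$ and $\xi^1_\rho(y)$ span $\R^3$. So $Q(v,v')$ is not identically zero on the linear space $\{D_1(x)=D_1(y)=0\}$. The same holds with $x$ and $y$ exchanged. After a small perturbation inside this space we may thus assume that $D_2(x)D_2(y)\ne0$ at $Q_0$. Then the map
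\[
\Theta(Q):=\big(D_1(x)D_2(y),\ D_2(x)D_1(y)\big)
\]
vanishes at $Q_0$ and is a submersion there.

Choose $\gamma_i\in\Gamma$ with $\gamma_i\to x$ and $\gamma_i^{-1}\to y$. By (A1) and \eqref{eq:expansion}, the maps
\[
Q\mapsto\big(e^{-2\chi_1(a(\gamma_i))}P_1(\gamma_i,Q),\ e^{-2\chi_2(a(\gamma_i))}P_2(\gamma_i,Q)\big)
\]
converge to $\Theta$ uniformly near $Q_0$. Restrict them to a small disc through $Q_0$ on which $\Theta$ is a diffeomorphism. By invariance of the Brouwer degree, for large $i$ they have zeros $Q_i$, with $Q_i\to Q_0$.

For the corresponding points $o_i$, the characteristic polynomial of $M_{o_i}(\gamma_i)$ is $z^3-1$. So $\bb^{o_i}(\gamma_i)=0$, and $o_i\in\mathcal I_n$ for large $i$.\qed

\end{document}
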